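\documentclass[letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Gap-Filling and Spectral Cantor Measures\thanks{AMS Subject
Classification: [2020] 28A80, 42C05, 42C30, 11B75.\newline
Keywords: Cantor set, spectral measure, Hadamard triple, product form,
\L aba--Wang conjecture, tiling, cyclotomic polynomial.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
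\maketitle

\begin{abstract}
We disprove the modified \L aba--Wang conjecture of An, He and Lai, which
proposes a classification of the spectral self-similar measures on the line.
We construct an integer $N$ and a set $D\subset\{0,\dots,N-1\}$ of $60$ digits
whose Cantor measure has an orthonormal basis of exponentials, although no
affine image of this measure is generated by a product-form Hadamard triple.
The basis comes from a general theorem: for digits in $\{0,\dots,N-1\}$, the
Cantor measure is spectral whenever all the sets
\begin{equation*}
D+ND+\cdots+N^{k-1}D,\qquad k\geq1,
\end{equation*}
satisfy the Coven--Meyerowitz conditions.

In the example, both the basis and the obstruction are found by filling the
gaps of the Cantor construction, one prime at a time.
\end{abstract}

\tableofcontents

\section{Introduction}

Three threads run through this paper: (1) a way of filling the gaps in the
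digit sets of a Cantor construction; (2) the passage from these fillings to
Fourier bases on the Cantor set; and (3) a comparison with the Fourier bases
that come from Hadamard matrices. The outcome is that (2) produces spectral
measures which lie outside the conjectured classification.

We start with the background for (3). Let $N\geq2$ be an integer and let
$D\subset\Z$ be finite. Write $\mu_{N,D}$ for the distribution of
$\sum_{j\geq1}d_jN^{-j}$, where the $d_j$ are independent and uniform in $D$,
and set
\begin{equation}
D_k=D+ND+\cdots+N^{k-1}D.
\end{equation}
A probability measure $\mu$ on $\R$ is \emph{spectral} if $L^2(\mu)$ has an
orthonormal basis (ONB) of exponentials $e_\lambda(x)=e^{2\pi i\lambda x}$. For
$L\subset\Z$ with $\#L=\#D$, one calls $(N,D,L)$ a \emph{Hadamard triple} if the
matrix $(\#D)^{-1/2}(e^{2\pi i dl/N})_{d\in D,\,l\in L}$ is unitary.

Jorgensen and Pedersen \cite{JP} proved that $\mu_{4,\{0,2\}}$ is spectral and
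that $\mu_{3,\{0,2\}}$ is not. Following work of Strichartz \cite{Str}, \L aba
and Wang \cite{LW} showed that every Hadamard triple on the line generates a
spectral measure; see \cite{DHL} for $\R^d$. They also conjectured a converse in
three parts: a spectral self-similar measure with a single contraction ratio has
equal weights, its ratio is $1/N$, and a dilate of its digit set tiles $\Z/N\Z$.
The first part was proved by Deng and Chen \cite{DC}. The second was proved in
many cases in \cite{Dai,DHLau,AW}, and recently for all integer digit sets by Lu
\cite{Lu}. The third is false, as is its variant with Hadamard triples. An
example of Dutkay and Jorgensen is $N=4$, $D=\{0,1,8,9\}$; see
\cite[Section 1.1]{AHL}. To account for such examples, An and Lai introduced the
following notion and proved that it implies spectrality \cite{AL}.

\begin{definition}\label{def:pf}
$(M,E,L_1\oplus L_2)$ is a \emph{product-form Hadamard triple} if
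\begin{equation*}
E=\bigcup_{a\in\cA}(a+M\cB_a),
\end{equation*}
where $(M,\cA,L_1)$, $(M,\cB_a,L_2)$ and $(M,\cA\oplus\cB_a,L_1\oplus L_2)$ are
Hadamard triples for all $a\in\cA$. The sign $\oplus$ means that all the sums
are distinct.
\end{definition}

Ordinary Hadamard triples are the case $\cB_a=\{0\}$. An, He and Lai then
proposed the \emph{modified \L aba--Wang conjecture}. It keeps the first two
parts and replaces the third by the following statement, which would complete
the classification.

\begin{conjecture}[\cite{AHL}]\label{conj}
Let $D$ be a finite set of nonnegative integers containing $0$. If $\mu_{N,D}$
is spectral, then there are $m>0$, $k\geq1$ and $L_1,L_2$ such that
$(N^k,mD_k,L_1\oplus L_2)$ is a product-form Hadamard triple.
\end{conjecture}

They proved it for at most four digits. Further special digit sets are analyzed
in \cite{LWZ,LZ}. To our knowledge the general case has remained open. Our main
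result, Theorem \ref{thm:main}, gives a set $D\subset\{0,\dots,N-1\}$ with
$\#D=60$ such that\smallskip

\noindent(i) $\mu_{N,D}$ is spectral, and

\noindent(ii) no affine image of $\mu_{N,D}$ equals $\mu_{M,E}$ for a
product-form Hadamard triple $(M,E,L_1\oplus L_2)$.\smallskip

\noindent So Conjecture \ref{conj} is false, and a change of generating system
does not repair it. All our sets $D_k$ are both tiles and spectral sets, so the
example does not rest on any failure of Fuglede's conjecture.

As for (1), there is a resemblance to the gap-filling construction of Dutkay and
Jorgensen \cite{DJ}. They put translated copies of a Cantor set back into its
gaps, and read off the orthogonality relations from the completed system. This
gave them wavelet bases on the enlarged fractal even when no Hadamard matrix is
available. We obtain Fourier bases on the fractal itself,
and we fill the gaps separately in the $p$-adic expansions
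for the primes $p$ dividing $N$. An exact filling forces the Fourier transform
to have many zeros, which leads to (i). A product form would require the filling
to remain exact after reduction by a suitable modulus. In our example it does
not, which leads to (ii).

Several tools are borrowed. Our gap sets are the standard tiling complements of
Coven and Meyerowitz \cite{CM}, and Lemma \ref{lem:cuboid} is the cuboid test for
cyclotomic divisibility; see \cite{LL} for both. The finite spectra in Section
\ref{sec:bases} are modeled on those of \L aba \cite{Laba}. The translation of
frequencies in thread (2) adapts a method of \cite{DHL,AFL}. Our digits are
related to the tilings with shifted columns of Szab\'o \cite{Sz}, and the use of
a switch to control a cycle of dependencies also occurs in the study of causal
structures \cite{TB}. We include proofs of all the facts we need, except for a
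classical theorem of Furstenberg, which is used only to pass from the failure of
Conjecture \ref{conj} to the stronger statement (ii).

\section{Gap-filling in cyclic groups}

We write $\Z_Q=\Z/Q\Z$, and $v_p$ for the $p$-adic valuation, with
$v_p(0)=\infty$. For a finite set $A$ of nonnegative integers, put
$A(X)=\sum_{a\in A}X^a$. The $s$-th cyclotomic polynomial is $\Phi_s$.

\begin{definition}
A \emph{marking} is a family $T=(T_p)$ of sets of nonnegative integers, indexed
by the primes. Let $Q=\prod_pp^{\kappa_p}$. A residue $x\in\Z_Q$ is
\emph{marked} if $v_p(x)\in T_p\cap[0,\kappa_p)$ for some $p$. Put
\begin{equation*}
\pi_T(Q)=\prod_pp^{\#(T_p\cap[0,\kappa_p))}.
\end{equation*}
Identify $\Z_Q$ with $\prod_p\Z_{p^{\kappa_p}}$. The \emph{gap set} is
$G_T(Q)=\prod_pG_p$, where
\begin{equation*}
G_p=\Big\{\sum_{0\leq e<\kappa_p,\ e\notin T_p}j_ep^e\ \Big|\ 0\leq j_e<p\Big\}.
\end{equation*}
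\end{definition}

Thus the gap set occupies the unmarked positions. If $Q'$ divides $Q$, then
reduction modulo $Q'$ maps $G_T(Q)$ onto $G_T(Q')$.

\begin{proposition}\label{prop:gap}
Let $G=G_T(Q)$, and let $A\subset\Z_Q$ be a set whose nonzero differences are
all marked.

\noindent\textup{(i)} $\#G=Q/\pi_T(Q)$. Every unmarked residue lies in $wG$ for
some unit $w$ of $\Z_Q$.

\noindent\textup{(ii) [Packing]} $\#A\leq\pi_T(Q)$.

\noindent\textup{(iii) [Filling]} If $\#A=\pi_T(Q)$, then $A\oplus wG=\Z_Q$ for
every unit $w$.

\noindent\textup{(iv) [Zeros]} If $\#A=\pi_T(Q)$, then $\sum_{a\in A}\zeta^a=0$
for every root of unity $\zeta$ whose order $s>1$ divides $Q$ and satisfies
$v_p(s)-1\in T_p$ for all $p\mid s$.
\end{proposition}

\begin{proof}
(i) The count is immediate. The $p$-component of an unmarked residue is either
$0$ or a unit times $p^e$ with $e\notin T_p$, and both $0$ and $p^e$ belong to
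$G_p$.

(ii), (iii) The valuation of the difference of two distinct elements of $G_p$ is
the first position at which they differ, and this is not in $T_p$.
Multiplication by a unit preserves valuations. So no difference of elements of
$wG$ is marked, and the sum $A+wG$ is direct. Now compare cardinalities.

(iv) There are roots of unity $\zeta_p$ of order $p^{v_p(s)}$ such that
\begin{equation*}
\sum_{g\in G}\zeta^g=\prod_p\ \prod_{0\leq e<\kappa_p,\ e\notin T_p}\
\sum_{j=0}^{p-1}\zeta_p^{jp^e}.
\end{equation*}
The inner sum vanishes only when $e=v_p(s)-1$, and this value of $e$ does not
occur. So the left side is nonzero. By (iii), its product with
$\sum_{a\in A}\zeta^a$ is $\sum_{x\in\Z_Q}\zeta^x=0$.
\end{proof}

The next lemma will show that there are no unexpected zeros.

\begin{lemma}\label{lem:cuboid}
Let $A$ be a finite set of nonnegative integers containing $0$, and let $s>1$.
Suppose that for each prime $p\mid s$, with $e=v_p(s)-1$, there is
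$j_p\in\{1,\dots,p-1\}$ such that no element of $A$ is congruent to $j_pp^e$
modulo $p^{e+1}$. Then $\Phi_s$ does not divide $A(X)$.
\end{lemma}

\begin{proof}
Let $y_p\in\Z_s$ have $p$-component $j_pp^e$ and all other components $0$. It is
a multiple of $s/p$. Consider
\begin{equation*}
A(X)\prod_{p\mid s}(1-X^{-y_p})\in\Z[X]/(X^s-1).
\end{equation*}
The product over $p$ vanishes at each $s$-th root of unity which is not
primitive. If $\Phi_s$ divides $A(X)$, the whole expression vanishes at all
$s$-th roots of unity, so it is zero. But no element of $A$ is congruent modulo
$s$ to a nonempty sum of distinct $y_p$. Hence its constant coefficient is the
number of multiples of $s$ in $A$, which is positive.
\end{proof}

\begin{definition}[\cite{CM}]
Let $S_A$ be the set of prime powers $s>1$ with $\Phi_s\mid A(X)$. The
\emph{Coven--Meyerowitz conditions} are:\smallskip

\noindent(T1) $\#A=\prod_{s\in S_A}\Phi_s(1)$;

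\noindent(T2) if $s_1,\dots,s_r\in S_A$ are powers of distinct primes, then
$\Phi_{s_1\cdots s_r}\mid A(X)$.
\end{definition}

Recall that $\Phi_{p^e}(1)=p$. The product in (T1) always divides $\#A=A(1)$.

\section{A Cantor set with sixty digits}\label{sec:example}

The digits are indexed by the $60$ vectors
\begin{equation*}
u=(z,u_2,u_3,u_5),\qquad z\in\{0,1\},\quad u_p\in\{0,\dots,p-1\}.
\end{equation*}
Define three functions of $u$ with values in $\{0,1\}$,
\begin{equation}\label{eq:sigma}
\sigma_3=(1-z)u_2,\qquad\sigma_5=z\min(u_3,1),\qquad\sigma_2=z\min(u_5,1),
\end{equation}
and set
\begin{equation}\label{eq:F}
F_2=z+2^4\sigma_2+2^5u_2,\qquad F_3=\sigma_3+3u_3,\qquad F_5=\sigma_5+5^4u_5.
\end{equation}
Put $d(0)=0$. For $u\neq0$, choose a positive integer $d(u)$ with
\begin{equation}\label{eq:digits}
\begin{aligned}
d(u)&\equiv F_2(u)+2^6\pmod{2^7},\\
d(u)&\equiv F_3(u)+3^5\pmod{3^6},\\
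d(u)&\equiv F_5(u)+5^5\pmod{5^6}.
\end{aligned}
\end{equation}
For every $u$, including $u=0$, we then have
\begin{equation}\label{eq:low}
d(u)\equiv F_2(u)\ (\mathrm{mod}\ 2^6),\quad
d(u)\equiv F_3(u)\ (\mathrm{mod}\ 3^5),\quad
d(u)\equiv F_5(u)\ (\mathrm{mod}\ 5^5).
\end{equation}
In particular the $d(u)$ are distinct, and none of $2,3,5$ divides all of them.
We may arrange that their greatest common divisor is $1$. To do so, add a
multiple of $2^73^65^6$ to one nonzero digit, so as to make it congruent to $1$
modulo each prime $p>5$ dividing a second nonzero digit.

\begin{definition}\label{def:example}
Let $D$ be the set of these $60$ digits. Let $R$ be a prime larger than
$\max D$, and let
\begin{equation*}
N=30^3R.
\end{equation*}
For $k\geq1$ define the marking $T^k$ by
\begin{equation*}
T^1_2=\{0,5\},\quad T^1_3=\{1\},\quad T^1_5=\{4\},\qquad
T^k_p=T^1_p+\{0,3,\dots,3(k-1)\},
\end{equation*}
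with no marks for $p>5$. Let $T_p=\bigcup_kT^k_p$.
\end{definition}

Since $D\subset\{0,\dots,N-1\}$, we have $\#D_k=60^k$. Also
\begin{equation}\label{eq:count}
\pi_{T^k}(N^{k+1})=(2^2\cdot3\cdot5)^k=60^k.
\end{equation}

\begin{remark}
In \eqref{eq:F} the coordinates of $u$ sit at the marked positions, and the
$\sigma_p$ sit in the gaps. A change in $u_2$ may disturb a gap for the prime
$3$, a change in $u_3$ a gap for $5$, and a change in $u_5$ a gap for $2$. This
cycle is what will rule out a product form. The switch $z$ keeps the first
disturbance from occurring in the same digit as the other two. That is enough to
preserve the exact filling, as we now check.
\end{remark}

\begin{proposition}\label{prop:marked}
If $x$ and $\tilde x$ are distinct elements of $D_k$, then
$v_p(x-\tilde x)\in T^k_p$ for some $p\in\{2,3,5\}$.
\end{proposition}

\begin{proof}
Write $x=\sum_nN^nd(u^n)$ and $\tilde x=\sum_nN^nd(\tilde u^n)$, with
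$u^n=\tilde u^n=0$ for $n\geq k$. Let $n$ be the first index with
$u^n\neq\tilde u^n$, and put $y=(x-\tilde x)/N^n$. For a function $f$ of $u$,
write $\Delta_if=f(u^{n+i})-f(\tilde u^{n+i})$. Since $v_p(N)=3$ for
$p=2,3,5$, formula \eqref{eq:low} gives
\begin{align*}
y&\equiv\Delta_0z+N\Delta_1z+2^4\Delta_0\sigma_2+2^5\Delta_0u_2&&\pmod{2^6},\\
y&\equiv\Delta_0\sigma_3+3\Delta_0u_3+N\Delta_1\sigma_3+3N\Delta_1u_3&&\pmod{3^5},\\
y&\equiv\Delta_0\sigma_5+N\Delta_1\sigma_5+5^4\Delta_0u_5&&\pmod{5^5}.
\end{align*}
In the line for $p$, each nonzero $\Delta$ is prime to $p$, and the coefficients
have strictly increasing valuations. So the first nonzero term determines
$v_p(y)$.

If $\Delta_0z\neq0$ then $v_2(y)=0$. If $\Delta_0z=0$ and $\Delta_1z\neq0$, then
$v_2(y)=3$. Assume from now on that $\Delta_0z=\Delta_1z=0$, and call the common
values of the switch $z_0$ and $z_1$. We use \eqref{eq:sigma} repeatedly.

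\noindent(a) If $z_0=0$ and $\Delta_0u_2\neq0$, then $\Delta_0\sigma_2=0$ and
$v_2(y)=5$. In all the remaining cases $\Delta_0\sigma_3=0$.

\noindent(b) If now $\Delta_0u_3\neq0$, then $v_3(y)=1$. In all the remaining
cases $\Delta_0u_3=0$, and hence $\Delta_0\sigma_5=0$.

\noindent(c) If now $\Delta_0u_5=0$, then $\Delta_0\sigma_2=0$, and
$\Delta_0u_2\neq0$ because $u^n\neq\tilde u^n$. So $v_2(y)=5$.

\noindent(d) If $\Delta_0u_5\neq0$ and $\Delta_1\sigma_5=0$, then $v_5(y)=4$.

\noindent(e) If $\Delta_0u_5\neq0$ and $\Delta_1\sigma_5\neq0$, then $z_1=1$ and
$\Delta_1u_3\neq0$. From $z_1=1$ we get $\Delta_1\sigma_3=0$. So $v_3(y)=4$.

We have found $p$ with either $v_p(y)\in T^1_p$ or $v_p(y)\in3+T^1_p$. The second
alternative arose only when $u^{n+1}\neq\tilde u^{n+1}$, and then $n+1\leq k-1$.
In both cases $v_p(x-\tilde x)=3n+v_p(y)$ belongs to $T^k_p$.
\end{proof}

\begin{corollary}\label{cor:fill}
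For every $k\geq1$ and every unit $w$ modulo $N^{k+1}$,
\begin{equation}\label{eq:fill}
D_k\oplus wG_{T^k}(N^{k+1})=\Z_{N^{k+1}}.
\end{equation}
Moreover $D_k$ satisfies \textup{(T1)} and \textup{(T2)}.
\end{corollary}

\begin{proof}
All marks of $T^k$ are smaller than $3k+3$. So \eqref{eq:fill} follows from
Proposition \ref{prop:marked}, \eqref{eq:count} and Proposition
\ref{prop:gap}(iii). By part (iv), $S_{D_k}$ contains the numbers $p^{e+1}$ with
$e\in T^k_p$. These already contribute $60^k=\#D_k$ to the product in (T1), so
$S_{D_k}$ contains nothing else and (T1) holds. Now (T2) is part (iv) again.
\end{proof}

\begin{proposition}\label{prop:zeros}
Let $\zeta$ be a root of unity whose order $s$ divides a power of $N$. If
$D(\zeta)=0$, then $v_p(s)-1\in T_p$ for some $p\in\{2,3,5\}$.
\end{proposition}

\begin{proof}
Suppose not. We have $s>1$ since $D(1)=60$, and we verify the hypothesis of
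Lemma \ref{lem:cuboid}. Let $p\mid s$ and $e=v_p(s)-1$, so that $e\notin T_p$.
Let $d$ be a nonzero digit.

For $p=2$, the valuation $v_2(d)$ is $0$ if $z=1$, and is $5$ or $6$ if $z=0$.
These three numbers lie in $T_2$, so $j_2=1$ works.

For $p=3$, either $d\equiv1\pmod3$, or $v_3(d)=1\in T_3$, or
$d\equiv3^5\pmod{3^6}$. So $j_3=2$ works.

For $p=5$, either $d\equiv1\pmod5$, or $v_5(d)=4\in T_5$, or
$d\equiv5^5\pmod{5^6}$. So $j_5=2$ works.

For $p=R$, there are $59$ nonzero digits and $R-1>59$ candidates for $j_R$.

The lemma gives $\Phi_s\nmid D(X)$, a contradiction.
\end{proof}

\section{From gap-filling to Fourier bases}\label{sec:bases}

In this section $N$ and $D$ are general. \L aba \cite{Laba} proved that a finite
set satisfying (T1) and (T2) is spectral. We prove an analogue for Cantor
measures.

\begin{theorem}\label{thm:spectral}
Let $D\subset\{0,\dots,N-1\}$ with $q=\#D\geq2$. If $D_k$ satisfies
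\textup{(T1)} and \textup{(T2)} for every $k\geq1$, then $\mu=\mu_{N,D}$ is
spectral.
\end{theorem}

Write $\hat\mu(\xi)=\int e^{2\pi i\xi x}\,d\mu(x)$, and let $\mu_k$ be the
uniform measure on the $q^k$ points of $N^{-k}D_k$. Then $\hat\mu_k$ has period
$N^k$, and
\begin{equation}\label{eq:cascade}
\hat\mu(\xi)=\hat\mu_k(\xi)\hat\mu(N^{-k}\xi),\qquad
\hat\mu_{n+k}(\xi)=\hat\mu_n(\xi)\hat\mu_k(N^{-n}\xi).
\end{equation}

\begin{lemma}\label{lem:positive}
There is $\epsilon>0$ such that for every $y\in\R$ some $z\in\Z$ satisfies
$|\hat\mu(y+z)|\geq\epsilon$.
\end{lemma}

\begin{proof}
The measure $\mu$ has no atoms and is carried by $[0,1)$. The numbers
$\hat\mu(y+z)$, $z\in\Z$, are the Fourier coefficients of the nonzero measure
$e_y\,d\mu$ on $[0,1)$, so they do not all vanish. Hence
$y\mapsto\sup_z|\hat\mu(y+z)|$ is positive. Being periodic and lower
semicontinuous, it has a positive minimum.
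\end{proof}

Assume the hypothesis of the theorem. Put $\alpha_p=v_p(N)$ and
$E_p=\{e\geq1\mid p^e\in S_D\}$. From $D_k(X)=\prod_{n<k}D(X^{N^n})$ we get
\begin{equation}\label{eq:Sk}
S_{D_k}=\{p^{e+n\alpha_p}\mid p\text{ prime},\ e\in E_p,\ 0\leq n<k\}.
\end{equation}
Condition (T1) for $D$ says that $q=\prod_pp^{\#E_p}$. Condition (T1) for $D_k$
then says that the numbers listed in \eqref{eq:Sk} are distinct. As $k$ is
arbitrary, each prime with $E_p\neq\emptyset$ has $\alpha_p\geq1$, and the
elements of $E_p$ are distinct modulo $\alpha_p$.

Let $C$ be the sum of the numbers $\max E_p$ over these primes, and put
\begin{equation*}
g_{p,e}=p^{\alpha_p-e}\,(N/p^{\alpha_p})^{C+1},\qquad e\in E_p.
\end{equation*}
Let $\cL$ be the set of vectors $l=(l_{p,e})$ with $0\leq l_{p,e}<p$. It has $q$
elements, which we call letters. For a word $\omega=l^1\cdots l^k\in\cL^k$ define
\begin{equation*}
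\gamma(\omega)=\sum_{j=1}^kN^{j-1}\sum_{p,e}l^j_{p,e}\,g_{p,e}.
\end{equation*}
We identify a word with its extensions by zeros.

\begin{lemma}\label{lem:orth}
If $\omega,\tilde\omega\in\cL^k$ first differ in the $i$-th letter, then
\begin{equation*}
\hat\mu_{\min(k,\,i+C)}\big(\gamma(\omega)-\gamma(\tilde\omega)\big)=0.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\lambda=\gamma(\omega)-\gamma(\tilde\omega)$, and fix a prime $p$. The
nonzero terms of $\lambda$ that involve some $g_{p,e}$ have distinct $p$-adic
valuations $j\alpha_p-e$, with $i\leq j\leq k$. All other terms have valuation at
least $(i+C)\alpha_p$. So one of the following holds:\smallskip

\noindent(a) $v_p(\lambda)\geq(i+C)\alpha_p$;

\noindent(b) $v_p(\lambda)=j_p\alpha_p-e_p$ with $i\leq j_p\leq k$ and
$e_p\in E_p$.\smallskip

\noindent Since the $i$-th letters differ, $v_p(\lambda)<i\alpha_p$ for at least
one $p$.

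We claim that there is an integer $n$, with $i\leq n\leq\min(k,i+C)$, such that
every prime satisfies either $v_p(\lambda)\geq n\alpha_p$, or (b) with
$j_p\leq n$. If $k\leq i+C$, take $n=k$. Otherwise consider the $C+1$ integers in
$[i,i+C]$. A prime of type (a) excludes none of them. A prime of type (b)
excludes only those with $j_p-e_p/\alpha_p<n<j_p$, and there are fewer than
$e_p$ of these. By the choice of $C$ some $n$ remains.

For this $n$, the order of $\zeta=e^{2\pi i\lambda/N^n}$ is greater than $1$. It
is a product of numbers $p^{e_p+(n-j_p)\alpha_p}$ for distinct primes $p$, and
these belong to $S_{D_n}$ by \eqref{eq:Sk}. By (T2),
$\hat\mu_n(\lambda)=q^{-n}D_n(\zeta)=0$. The lemma follows from
\eqref{eq:cascade}.
\end{proof}

So orthogonality is decided within $C$ steps of the first difference. This
leaves room to translate whole groups of frequencies, and we use that room to
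obtain completeness.

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Let $\xi_1,\xi_2,\dots$ list every rational number infinitely often. Put
$k_0=0$. At stage $r\geq1$ we shall choose an integer $n_r\geq k_{r-1}$, put
$k_r=n_r+C$, and choose a function $z_r\colon\cL^{n_r}\to\Z$. Call a word in
$\cL^{n_r}$ \emph{old} if all its letters after position $k_{r-1}$ are zero, and
\emph{new} otherwise. We require $z_r=0$ on old words. Writing $\omega|n$ for the
first $n$ letters of $\omega$, define
\begin{equation*}
\lambda_r(\omega)=\gamma(\omega)+\sum_{t=1}^rN^{k_t}z_t(\omega|n_t),\qquad
\Lambda_r=\lambda_r(\cL^{k_r}),\qquad\Lambda=\bigcup_{r\geq0}\Lambda_r.
\end{equation*}
The requirement on old words gives $\Lambda_{r-1}\subset\Lambda_r$.

\emph{Orthogonality.} Suppose $\omega,\tilde\omega\in\cL^k$ first differ in the
$i$-th letter. In $\lambda_r(\omega)-\lambda_r(\tilde\omega)$ the terms with
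$n_t<i$ cancel, and those with $n_t\geq i$ are integer multiples of $N^{i+C}$.
By Lemma \ref{lem:orth} and periodicity, this difference is a zero of
$\hat\mu_{\min(k,i+C)}$, hence of $\hat\mu_k$ and of $\hat\mu$. So
$\{e_\lambda\}_{\lambda\in\Lambda}$ is orthonormal in $L^2(\mu)$. Also, for all
$r$ and $k$, the $q^k$ frequencies $\lambda_r(\omega)$, $\omega\in\cL^k$, give an
ONB of $L^2(\mu_k)$.

\emph{The choice of $n_r$.} Put
$\Omega_r(\xi)=\sum_{\lambda\in\Lambda_r}|\hat\mu(\xi+\lambda)|^2$. Assume the
stages before $r$ are complete, and let $\xi=\xi_r$. For $n\geq k_{r-1}$ and
$k=n+C$, the weights
\begin{equation*}
W(\omega)=|\hat\mu_k(\xi+\lambda_{r-1}(\omega))|^2,\qquad\omega\in\cL^k,
\end{equation*}
have sum $1$ by Parseval's identity. If $\omega|n$ is old, then
$\omega=\omega_0\,0\cdots0\,\eta$ with $\omega_0\in\cL^{k_{r-1}}$ and
$\eta\in\cL^C$. With $y=\xi+\lambda_{r-1}(\omega_0)$ we have
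$W(\omega)=|\hat\mu_k(y+N^n\gamma(\eta))|^2$. Let $n\to\infty$. If $\eta=0$, this
tends to $|\hat\mu(y)|^2$. If $\eta\neq0$, then \eqref{eq:cascade} and Lemma
\ref{lem:orth} give
\begin{equation*}
W(\omega)\leq|\hat\mu_C(N^{-n}y+\gamma(\eta))|^2\longrightarrow
|\hat\mu_C(\gamma(\eta))|^2=0.
\end{equation*}
The number of pairs $(\omega_0,\eta)$ does not depend on $n$. We can therefore
fix $n_r=n$ so large that the words $\omega$ with $\omega|n$ new have total
weight at least $1-\Omega_{r-1}(\xi)-1/r$.

\emph{The choice of $z_r$.} Each new word $w\in\cL^n$ has $q^C$ extensions in
$\cL^k$. Let $\omega_w$ be one of largest weight. By Lemma \ref{lem:positive},
choose $z_r(w)$ so that
\begin{equation*}
\big|\hat\mu\big(N^{-k}(\xi+\lambda_{r-1}(\omega_w))+z_r(w)\big)\big|\geq\epsilon.
\end{equation*}
By \eqref{eq:cascade} and periodicity,
$|\hat\mu(\xi+\lambda_r(\omega_w))|^2\geq\epsilon^2W(\omega_w)$. The frequencies
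$\lambda_r(\omega_w)$ are distinct and lie in
$\Lambda_r\setminus\Lambda_{r-1}$. Summing over the new words gives
\begin{equation}\label{eq:gain}
\Omega_r(\xi_r)\geq\Omega_{r-1}(\xi_r)
+\epsilon^2q^{-C}\Big(1-\Omega_{r-1}(\xi_r)-\frac1r\Big).
\end{equation}

\emph{Completeness.} Fix a rational $\xi$. By Bessel's inequality,
$\Omega_r(\xi)$ increases to a limit $\Omega(\xi)\leq1$. Passing to the limit in
\eqref{eq:gain} along the $r$ with $\xi_r=\xi$ gives $\Omega(\xi)=1$. So
$e_{-\xi}$ lies in the closed span of $\{e_\lambda\}_{\lambda\in\Lambda}$. The
exponentials with rational frequencies span a dense subspace of $L^2(\mu)$, by
the Stone--Weierstrass theorem. Hence $\{e_\lambda\}_{\lambda\in\Lambda}$ is an
ONB.
\end{proof}

\section{Product forms}

\begin{definition}
Let $E\subset\Z$ be finite and let $Q\geq1$. Let $r(E,Q)$ be the number of
residue classes modulo $Q$ that meet $E$. Let $o(E,Q)$ be the largest size of a
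set $\Theta\subset\Z_Q$ such that
\begin{equation}\label{eq:Theta}
\sum_{x\in E}e^{2\pi ix(\theta-\theta')/Q}=0
\qquad(\theta,\theta'\in\Theta,\ \theta\neq\theta').
\end{equation}
\end{definition}

The characters in $\Theta$ are linearly independent functions on $E$ that depend
only on the residue modulo $Q$. So $o(E,Q)\leq r(E,Q)$. A product form forces
equality at every scale.

\begin{lemma}\label{lem:pf}
Let $(M,E,L_1\oplus L_2)$ be a product-form Hadamard triple, and let
$E_j=E+ME+\cdots+M^{j-1}E$. Then $\#E_j=(\#E)^j$ and
\begin{equation*}
o(E_j,M^j)=r(E_j,M^j),\qquad j\geq1.
\end{equation*}
\end{lemma}

\begin{proof}
In the notation of Definition \ref{def:pf}, the elements of $E_j$ are
$y+M^jb_{j-1}$, where
\begin{equation*}
y=a_0+M(b_0+a_1)+\cdots+M^{j-1}(b_{j-2}+a_{j-1}),\qquad a_t\in\cA,\ b_t\in\cB_{a_t}.
\end{equation*}
Consider also the numbers
\begin{equation*}
\theta=M^{j-1}l_0+M^{j-2}l_1+\cdots+l_{j-1},\qquad
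l_0\in L_1,\quad l_t\in L_1\oplus L_2\ \ (t\geq1).
\end{equation*}
Index both families by their parameters. Each has $(\#L_1)^j(\#L_2)^{j-1}$
members, so the matrix $(e^{2\pi iy\theta/M^j})_{y,\theta}$ is square.

Take two different rows $y,y'$, and let $t$ be the first power of $M$ at which
their parameters differ. Then $y-y'\equiv M^t\delta\pmod{M^{t+1}}$. Here $\delta$
is a difference of two distinct elements of $\cA$ if $t=0$, and of
$\cA\oplus\cB_{a_{t-1}}$ if $t\geq1$. The inner product of the two rows contains
the factor $\sum_{l_t}e^{2\pi i\delta l_t/M}$, which is zero by the Hadamard
property.

Thus the rows are orthogonal, and hence so are the columns. In particular the
$y$ are distinct modulo $M^j$, and so are the $\theta$. The class of each $y$
contains exactly $\#L_2$ elements of $E_j$. This gives the value of $\#E_j$. It
also shows that the $\theta$ satisfy \eqref{eq:Theta} for $E_j$ and $Q=M^j$.
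Their number is $r(E_j,M^j)$.
\end{proof}

We return to the pair $(N,D)$ and the marking $T$ of Definition
\ref{def:example}.

\begin{proposition}\label{prop:strict}
If $Q$ divides $N^k$ and $3$ divides $Q$, then
\begin{equation*}
o(D_k,Q)\leq\pi_T(Q)<r(D_k,Q).
\end{equation*}
\end{proposition}

\begin{proof}
Write $\kappa_p=v_p(Q)$, so that $\kappa_p\leq3k$ for $p=2,3,5$.

\emph{The first inequality.} Let $\Theta$ satisfy \eqref{eq:Theta} for $D_k$.
Let $y$ be a nonzero difference of elements of $\Theta$, and let $s$ be the order
of $\zeta=e^{2\pi iy/Q}$. Since $D_k(\zeta)=0$, we have $D(\zeta^{N^n})=0$ for
some $n\geq0$. By Proposition \ref{prop:zeros}, the order $s'$ of $\zeta^{N^n}$
satisfies $v_p(s')-1\in T_p$ for some $p\in\{2,3,5\}$. Then $v_p(s)=v_p(s')+3n$,
so $v_p(s)-1\in T_p$ as well. Since $v_p(y)=\kappa_p-v_p(s)$, the residue $y$ is
marked for the reflected marking
\begin{equation*}
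T'_p=\{\kappa_p-1-e\mid e\in T_p,\ e<\kappa_p\}.
\end{equation*}
Proposition \ref{prop:gap}(ii) gives $\#\Theta\leq\pi_{T'}(Q)=\pi_T(Q)$.

\emph{An unmarked difference.} We next find a difference $x$ of two elements of
$D_k$ that is nonzero modulo $Q$ and is not marked for $T$. By \eqref{eq:low},
the following differences of digits have the valuations shown:
\begin{equation*}
\begin{array}{l|ccc}
&v_2&v_3&v_5\\ \hline
\delta_2=d(1,0,0,1)-d(1,0,0,0)&4&\geq5&4\\
\delta_3=d(0,1,0,0)-d(0,0,0,0)&5&0&\geq5\\
\delta_5=d(1,0,1,0)-d(1,0,0,0)&\geq6&1&0
\end{array}
\end{equation*}
Let $n_2,n_3,n_5$ be the largest integers with
\begin{equation*}
3n_2+4<\kappa_2,\qquad3n_3<\kappa_3,\qquad3n_5<\kappa_5.
\end{equation*}
Then $\kappa_2\leq3n_2+7$, $\kappa_3\leq3n_3+3$ and $\kappa_5\leq3n_5+3$. Let
$n=\max(n_2,n_3,n_5)$. We have $n<k$, and $n\geq0$ because $3\mid Q$. So each
$N^n\delta_p$ is a difference of two elements of $D_k$. There are three cases.

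\noindent\textbf{Case I:} $n=n_2$. Take $x=N^n\delta_2$. Then
$v_2(x)=3n+4<\kappa_2$, and $3n+4\notin T_2$. Also $v_3(x)\geq3n+5>\kappa_3$ and
$v_5(x)=3n+4>\kappa_5$.

\noindent\textbf{Case II:} $n_2<n=n_3$. Take $x=N^n\delta_3$. Then
$v_3(x)=3n<\kappa_3$, and $3n\notin T_3$. Also $v_2(x)=3n+5>\kappa_2$ and
$v_5(x)\geq3n+5>\kappa_5$.

\noindent\textbf{Case III:} $n_2,n_3<n=n_5$. Take $x=N^n\delta_5$. Then
$v_5(x)=3n<\kappa_5$, and $3n\notin T_5$. Also $v_2(x)\geq3n+6>\kappa_2$ and
$v_3(x)=3n+1>\kappa_3$.

The prime $R$ carries no marks. So in each case $x$ is nonzero and unmarked in
$\Z_Q$.

\emph{The second inequality.} Let $A$ be the image of $D_k$ in $\Z_Q$, and let
$G=G_T(Q)$. The markings $T$ and $T^k$ agree below $3k$, so $G=G_{T^k}(Q)$. By
Proposition \ref{prop:gap}(i), there is a unit $w$ modulo $Q$ with $x\in wG$.
Lift $w$ to a unit modulo $N^{k+1}$, and reduce \eqref{eq:fill} modulo $Q$. This
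gives $A+wG=\Z_Q$. The sum is not direct: $x=a-a'$ for distinct $a,a'\in A$, and
$a+0=a'+x$. Hence $\#A\cdot\#G>Q$, which means $\#A>\pi_T(Q)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $N$ and $D$ be as in Definition \ref{def:example}, and let $\mu=\mu_{N,D}$.

\noindent\textup{(i)} The measure $\mu$ is spectral.

\noindent\textup{(ii)} There are no $m>0$, $k\geq1$ and $L_1,L_2$ for which
$(N^k,mD_k,L_1\oplus L_2)$ is a product-form Hadamard triple. So the modified
\L aba--Wang conjecture is false.

\noindent\textup{(iii)} No image of $\mu$ under an affine bijection of $\R$
equals $\mu_{M,E}$ for a product-form Hadamard triple $(M,E,L_1\oplus L_2)$.
\end{theorem}

\begin{proof}
(i) Combine Corollary \ref{cor:fill} and Theorem \ref{thm:spectral}.

(ii) We first show that, for a positive integer $m$,
\begin{equation}\label{eq:never}
o(mD_K,N^K)<r(mD_K,N^K)\qquad\text{for all large }K.
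\end{equation}
Write $m/N^K=m'/Q$ in lowest terms. Then $Q\mid N^K$, and $3\mid Q$ when $K$ is
large. We have $r(mD_K,N^K)=r(D_K,Q)$. If $\Theta$ satisfies \eqref{eq:Theta} for
$mD_K$ and $N^K$, then the numbers $m'\theta$ satisfy it for $D_K$ and $Q$, and in
particular are distinct modulo $Q$. So $o(mD_K,N^K)\leq o(D_K,Q)$. Now
\eqref{eq:never} follows from Proposition \ref{prop:strict}.

Suppose $(N^k,mD_k,L_1\oplus L_2)$ is a product-form Hadamard triple. Then
$mD\subset mD_k\subset\Z$, and $\gcd D=1$, so $m$ is an integer. Lemma
\ref{lem:pf} gives $o(mD_{jk},N^{jk})=r(mD_{jk},N^{jk})$ for every $j$. This
contradicts \eqref{eq:never}.

(iii) Suppose there is such a triple. Replacing $E$ by $-E$, or by an integer
translate, preserves the product form. So we may assume that $\min E=0$ and that
$\mu_{M,E}$ is the image of $\mu$ under $x\mapsto mx$, with $m>0$. Comparing the
right endpoints of the supports shows that $m$ is rational, say $m=m_1/m_2$ with
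positive integers $m_1,m_2$. The image in $\R/\Z$ of
\begin{equation*}
m_2\operatorname{supp}\mu_{M,E}=m_1\operatorname{supp}\mu
\end{equation*}
is closed and infinite, has Lebesgue measure zero, and is mapped into itself by
multiplication by $M$ and by $N$. Furstenberg's theorem \cite{Fur} states that
the only infinite closed subset of $\R/\Z$ invariant under two multiplicatively
independent integers greater than $1$ is $\R/\Z$ itself. Hence $M^j=N^k$ for some
$j,k\geq1$.

For $\xi$ near $0$, the quotient $\hat\mu_{M,E}(M^j\xi)/\hat\mu_{M,E}(\xi)$ is the
Fourier transform of the uniform measure on $E_j$. Since
$\hat\mu_{M,E}(\xi)=\hat\mu(m\xi)$, it is also that of the uniform measure on
$mD_k$. By analyticity $E_j=mD_k$. So $m$ is an integer, and $E_{tj}=mD_{tk}$ for
all $t\geq1$. Lemma \ref{lem:pf} again contradicts \eqref{eq:never}.
\end{proof}

\begin{remark}
An and Lai also define product-form Hadamard triples with several stages, and
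show that these reduce to Definition \ref{def:pf} after passing to a power of the
base \cite{AL}. So these triples do not generate $\mu$ either.
\end{remark}

\begin{remark}
The cycle in \eqref{eq:sigma} uses three primes. We do not know whether
Conjecture \ref{conj} holds when $\#D$ has at most two prime factors, nor whether
$60$ is the smallest number of digits in a counterexample.
\end{remark}

\end{document}
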